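\documentclass[a4paper,12pt]{article}
\usepackage{geometry,indentfirst,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cla}{Claim}

\title{Perfect matchings in $K_t$-minor-free graphs:\\
the exact minimum degree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matchable planar 3-connected graph of minimum degree four may have a bounded number of perfect matchings, while Dai recently proved that minimum degree five forces exponentially many. We determine the corresponding threshold for every excluded complete minor.

First, for every $t\ge5$, we construct infinitely many matchable $(t-2)$-connected $K_t$-minor-free graphs of minimum degree $t-1$ with the same number of perfect matchings. Second, we prove that every $K_t$-minor-free graph of order $n$ and minimum degree at least $t$ has at least $2^{c_tn}$ maximum matchings, where $c_t>0$ depends only on $t$. No connectivity is assumed. In particular, such a graph has either no perfect matching or exponentially many.
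\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. Undefined terms are used as in~\cite{BM,LP}. A graph with a perfect matching is called \emph{matchable}. We write $\Phi(G)$ for the number of perfect matchings of $G$, $\Psi(G)$ for the number of its maximum matchings, and $\delta(G)$ for its minimum degree. Thus $\Psi(G)=\Phi(G)$ when $G$ is matchable.

For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$. The set $S$ is \emph{connected} if it is nonempty and $G[S]$ is connected. Two disjoint sets are \emph{adjacent} if an edge joins them. A \emph{$K_s$-model} is a family of $s$ disjoint, pairwise adjacent connected sets, called its \emph{branch sets}. It is \emph{rooted in $X$} if every branch set meets $X$. A graph is \emph{$K_t$-minor-free} if it has no $K_t$-model. A \emph{separation} of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its \emph{order} is $|L\cap R|$.

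Lov\'asz and Plummer conjectured that bridgeless cubic graphs have exponentially many perfect matchings. This is proved for planar graphs by Chudnovsky and Seymour~\cite{CS}, and in general by Esperet, Kardo\v{s}, King, Kr\'al' and Norine~\cite{EKKKN}. Without regularity, the examples of Zaks~\cite{Zaks} show that no fixed minimum degree or connectivity makes $\Phi$ grow with the order.

Goedgebeur, Jooken, Van den Eede and Zamfirescu~\cite{GJVZ} study the effect of planarity. They find infinitely many planar triangulations of minimum degree four with $768$ perfect matchings each, and ask about minimum degree five. Dai~\cite{Dai} answers this by proving $\Phi(G)\ge2^{\lceil(|V(G)|+20)/22\rceil}$ for matchable planar 3-connected graphs with $\delta(G)\ge5$. That proof works with a plane drawing and Euler's formula.

We show that the same jump from bounded to exponential growth occurs for every excluded complete minor, and we locate it exactly. Below the threshold, the planar examples extend as follows.

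\begin{The}\label{thm:construction}
For every $t\ge5$ there is a positive integer $c$ such that, for every even $n\ge8t-14$, some $(t-2)$-connected $K_t$-minor-free graph of order $n$ and minimum degree $t-1$ has exactly $c$ perfect matchings.
\end{The}

Our main result is that one more unit of degree always suffices.

\begin{The}\label{thm:main}
For every $t\ge5$ there is $c_t>0$ such that every $K_t$-minor-free graph $G$ with $\delta(G)\ge t$ satisfies $\Psi(G)\ge2^{c_t|V(G)|}$. In particular, if $G$ is matchable, then $\Phi(G)\ge2^{c_t|V(G)|}$.
\end{The}

A $K_t$-minor-free graph can have minimum degree of order $t\sqrt{\log t}$~\cite{Kostochka,Thomason}. Hence, for large $t$, the threshold lies far below the density that forces a $K_t$ minor. We do not optimize $c_t$, and for planar 3-connected graphs the constant in~\cite{Dai} is much better than ours. The proof has two further consequences.

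\begin{Cor}\label{cor:cycles}
For every $t\ge5$ there are $c>0$ and $\ell$ with the following property. If $M$ is a perfect matching of a $K_t$-minor-free graph $G$ with $\delta(G)\ge t$, then $G$ has at least $c|V(G)|$ vertex-disjoint $M$-alternating cycles of length at most $\ell$.
\end{Cor}

\begin{Cor}\label{cor:genus}
For every $g$ there is $c>0$ such that every sufficiently large graph $G$ of orientable genus at most $g$ with $\delta(G)\ge5$ satisfies $\Psi(G)\ge2^{c|V(G)|}$.
\end{Cor}

To prove Theorem~\ref{thm:main}, we borrow two steps from Dai~\cite{Dai}. We delete a small set $W$ so that the matching becomes unique, and we take the rest apart along the bridges given by Kotzig's theorem. It then remains to bound $|V(G)|$ linearly in $|W|$ without a drawing.

The small sides of the bridges form a sequence in which each member attaches to earlier ones, as in bootstrap percolation. Dvo\v{r}\'ak and Norin~\cite{DN} show that, in graphs of bounded treewidth, $s$-neighbor percolation from a small set forces one of two minors: $K_{s,m}$, or the join of a long path with $s-1$ vertices. They conjecture that the treewidth assumption can be dropped from the associated statement on islands, and announce the case of complete minors for a sequel. We need a rooted statement of this kind without a treewidth bound, and we prove it in full (Proposition~\ref{pro:fan}).

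Percolation alone is not enough, since a side of a bridge may have far fewer than $t$ neighbors. We therefore show that the neighbors of some side root a complete minor outside it (Proposition~\ref{pro:staircase}), and that the unique matching inside the side extends this minor to $K_t$ (Lemma~\ref{lem:side}).

Theorem~\ref{thm:construction} is proved in Section~\ref{sec:below}. Section~\ref{sec:above} develops the lemmas just described and ends with the proofs of Theorem~\ref{thm:main} and the two corollaries.

\section{$K_t$-minor-free graphs of minimum degree $t-1$}\label{sec:below}

\subsection{The construction of $G_{t,\ell}$}

As in~\cite{GJVZ,Dai}, we attach a long graph with a unique perfect matching to a barrier of a fixed graph. Put $a=t-5$ and let $\ell\ge1$. Take a cycle $y_1\cdots y_{a+4}x_1\cdots x_{2\ell}y_1$ in the plane, a vertex $p$ inside it and a vertex $q$ outside it. Join $p$ and $q$ to all vertices of the cycle.

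For $1\le i\le a+3$, place a triangle $P_i$ in the face $py_iy_{i+1}$ and a triangle $Q_i$ in the face $qy_iy_{i+1}$. Join each new triangle to the boundary of its face by six edges, so that the two triangles form an octahedron. The result is a plane triangulation $H$ of minimum degree four.

Let $G_{t,\ell}$ be obtained from $H$ by adding a clique $K$ of order $a$ and all edges between $K$ and $H$. Its order is $8t-16+2\ell$.

\subsection{Proof of Theorem~\ref{thm:construction}}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Since $H$ is planar and 3-connected with $\delta(H)=4$, the graph $G=G_{t,\ell}$ is $K_t$-minor-free and $(t-2)$-connected, and $\delta(G)=t-1$.

Put $S=K\cup\{p,q,y_1,\ldots,y_{a+4}\}$, so that $|S|=2a+6$. The components of $G-S$ are the $2a+6$ triangles $P_i,Q_i$ and the path $x_1\cdots x_{2\ell}$. A perfect matching joins each triangle to $S$, and this uses all of $S$. It therefore contains the unique perfect matching of the path. Hence $\Phi(G)=\Phi(G-\{x_1,\ldots,x_{2\ell}\})$, which does not depend on $\ell$.

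To see that this number is positive, assign $P_1,Q_1,Q_2,Q_{a+3}$ to $p,y_1,q,y_{a+4}$, respectively. Assign $P_i$ to $y_i$ for $2\le i\le a+3$, and assign the remaining $a$ triangles to the vertices of $K$. Match each vertex of $S$ into its triangle, and match the other two vertices of that triangle together.
\end{proof}

\section{$K_t$-minor-free graphs of minimum degree $t$}\label{sec:above}

\subsection{Reduction to a unique maximum matching}

The first lemma is the halving argument of~\cite{Dai}, adapted to maximum matchings. The graph with no vertices is regarded as having a unique perfect matching.

\begin{Lem}\label{lem:halving}
Every graph $G$ has a set $W$ of at most $2\log_2\Psi(G)$ vertices such that $G-W$ has a unique maximum matching.
\end{Lem}

\begin{proof}
We use induction on $\Psi(G)$, and may assume that $\Psi(G)>1$. Choose a vertex $v$ at which two maximum matchings differ. Sort the maximum matchings by the edge covering $v$, with one more class for those that miss $v$. Some nonempty class has at most $\Psi(G)/2$ members. Put $G'=G-u-v$ if this is the class of an edge $uv$, and put $G'=G-v$ otherwise. The members of the class correspond bijectively to the maximum matchings of $G'$. Apply the induction hypothesis to $G'$ and add the deleted vertices to the resulting set.
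\end{proof}

\begin{Lem}[Kotzig~\cite{Kotzig}]\label{lem:kotzig}
A unique perfect matching of a connected graph contains a bridge of that graph.
\end{Lem}

Kotzig's theorem yields complete minors. For $X=\varnothing$, the next lemma says that a graph with a unique perfect matching has a $K_{\delta(G)+1}$ minor.

\begin{Lem}\label{lem:clique}
Let $X$ be a clique of $G$, possibly empty, such that $G-X$ is nonempty and has a unique perfect matching. If every vertex outside $X$ has degree at least $d$ in $G$, then $G$ has a $K_{d+1}$ minor.
\end{Lem}

\begin{proof}
We use induction on $|V(G)\setminus X|$. By Lemma~\ref{lem:kotzig}, some matching edge $uv$ is a bridge of a component of $G-X$. Let $A\ni u$ and $B\ni v$ be its two sides in that component. Put $X_A=N(A)\cap X$ and $X_B=N(B)\cap X$, and assume that $|X_A|\le|X_B|$.

If $X_A=X_B$, put $B'=B$. Otherwise choose $x\in X_B\setminus X_A$ and put $B'=B\cup\{x\}$. In both cases $B'$ is connected, is disjoint from $A\cup X_A$, and is adjacent to $u$ and to every vertex of $X_A$.

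If $A=\{u\}$, then $|X_A|\ge d-1$. The vertices of $X_A\cup\{u\}$ and the set $B'$ then form a complete minor of order at least $d+1$.

Otherwise, take $G[A\cup X_A\cup B']$ and contract $B'\cup\{u\}$ to $u$. Now $X_A\cup\{u\}$ is a clique. The remaining vertices induce $G[A\setminus\{u\}]$, which has a unique perfect matching, and their degrees are unchanged. The induction hypothesis applies.
\end{proof}

\begin{Lem}\label{lem:side}
Let $A$ be a connected set whose vertices have degree at least $t$ in $G$. Let $u\in A$ and $v\in N(A)$. Suppose that $uv$ is the only edge between $A$ and $v$, and that $G[A\setminus\{u\}]$ has a unique perfect matching. Put $s=\min\{t-1,|N(A)|-1\}$. If $G-A$ has a $K_s$-model rooted in $N(A)$, then $G$ has a $K_t$ minor.
\end{Lem}

\begin{proof}
If $s=t-1$, add $A$ to the model. Otherwise $|N(A)|=s+1<t$, so $A'=A\setminus\{u\}$ is nonempty. The set $S=(N(A)\setminus\{v\})\cup\{u\}$ has $s+1$ vertices and contains $N(A')$.

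If a branch set contains $v$, add $u$ to it. Then each of the $s$ branch sets meets $S$. Contract the branch sets and delete all other vertices outside $A'$. Each vertex of $A'$ loses at most one neighbor. Lemma~\ref{lem:clique} with $d=t-1$ gives a $K_t$ minor.
\end{proof}

\subsection{Fans in ordered graphs}

Fix $t$. By Mader~\cite{Mader}, there is a positive integer $\rho$ such that every $K_t$-minor-free graph of order $n$ has at most $\rho n$ edges. Put $\gamma=\rho+4^\rho+1$. The following count is standard; compare~\cite{Gajarsky}.

\begin{Lem}\label{lem:traces}
Let $G$ be $K_t$-minor-free and let $\varnothing\ne W\subseteq V(G)$. Suppose that some vertices $v\notin W$ are each given a set $A(v)\subseteq N(v)\cap W$. Then at most $\gamma|W|$ distinct sets occur.
\end{Lem}

\begin{proof}
Choose one vertex for each set, and consider these vertices in turn. If two vertices of $A(v)$ are currently nonadjacent, contract $v$ into one of them. Each contraction adds an edge inside $W$, so there are at most $\rho|W|$ contractions. Every other set is a clique of the final graph on $W$. That graph is $2\rho$-degenerate, so it has at most $4^\rho|W|+1$ cliques.
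\end{proof}

For $k\ge1$, a \emph{$k$-system} is a graph with the following extra structure. Some vertices are \emph{sources}. The others are \emph{inner vertices}, and they are linearly ordered. Each inner vertex has $k$ distinguished neighbors, called its \emph{parents}, each of which is a source or an earlier inner vertex. \emph{Children} and \emph{descendants} are defined accordingly. The graph may have further edges.

A $k$-system remains a $k$-system if we declare an inner vertex to be a source, delete a childless inner vertex, or delete an edge that does not join a child to a parent.

We need one more operation. Let $v$ be the last child of a vertex $p$. To let $p$ \emph{absorb} $v$, contract the edge $pv$. The new vertex keeps the name and status of $p$, as well as its position and parents if $p$ is inner. It replaces $v$ as a parent of the children of $v$. These children come after $v$, so none of them already had $p$ as a parent. Thus the result is again a $k$-system. Repeated absorption is related to the vertex orderings used by Huck~\cite{Huck} for independent branchings.

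\begin{Lem}\label{lem:eliminate}
Let $Z$ be a set of inner vertices of a $k$-system. Deletions and absorptions produce a $k$-system with the same sources and with exactly $|Z|$ inner vertices, each obtained by contracting a set that meets $Z$.
\end{Lem}

\begin{proof}
Mark the vertices of $Z$, and let $p$ be an unmarked inner vertex. If $p$ has no child, delete it. Otherwise let $p$ absorb its last child, and mark the new vertex if that child was marked. The number of marked vertices does not change. Repeat until all inner vertices are marked.
\end{proof}

\begin{Lem}\label{lem:grow}
For all integers $k\ge2$ and $K\ge1$ there is an integer $C$ with the following property. Let $G$ be a $k$-system with at most $q$ sources and more than $Cq$ inner vertices. Then the above operations produce a $k$-system, with source set $W'$, in which more than $K(q+|W'|)$ inner vertices have a neighbor in $W'$.
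\end{Lem}

\begin{proof}
Put
\[
\Delta=4kK,\quad \ell=(2K+1)\Delta,\quad \Lambda=\Delta^\ell,\quad
\beta=(\Delta+k)^{3\Lambda+3},\quad C=(8K+3)\beta .
\]
Let $H$ be the set of vertices with more than $\Delta$ children, and let $S$ be the set of their children. Then $\Delta|H|\le k|S|$, so $|H|\le|S|/(4K)$.

Suppose first that $|S|>4Kq$. Declare the vertices of $H$ to be sources. At least $|S|-|H|\ge3|S|/4$ inner vertices now have a source as a parent, while
$K(q+|W'|)\le2Kq+|S|/4<3|S|/4$. This proves the lemma in this case.

Now suppose that $|S|\le4Kq$. Declare the vertices of $S$ to be sources, and delete all edges that no longer join a child to a parent. Every vertex then has at most $\Delta$ children and degree at most $\Delta+k$. The new source set $W_1$ has size at most $q_1=(4K+1)q$.

Call an inner vertex \emph{rich} if it has at least $\Lambda$ descendants other than itself. Let $U$ be a maximal set of rich vertices whose distances from each other and from $W_1$ exceed $2\Lambda+2$. By following parents, we see that every vertex is within distance $\Lambda$ of a source or a rich vertex. It is therefore within distance $3\Lambda+2$ of $U\cup W_1$. A ball of this radius has at most $\beta$ vertices. Hence $\beta(|U|+q_1)>Cq=\beta(q+2q_1)$, and so $|U|>q+q_1$.

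Fix $u\in U$. Declare $u$ to be a source, and let it repeatedly absorb its current last child. In the rest of the proof, an \emph{original parent} means a parent just before these absorptions. Absorption keeps the $k$ parents of each inner vertex distinct. Thus, when a vertex $v$ is absorbed, exactly one of its original parents is $u$ or has been absorbed earlier. Joining $v$ to that parent defines a growing tree with root $u$, in which each vertex has at most $\Delta$ children.

The process can continue as long as some descendant of $u$ is unabsorbed. A tree of this kind with depth less than $\ell$ has fewer than $\Lambda$ vertices. Hence, within $\Lambda$ absorptions, the tree contains a path $u=x_0,x_1,\ldots,x_\ell$ from the root. Stop when $x_\ell$ is absorbed.

For $1\le i\le\ell$, choose an original parent $y_i\ne x_{i-1}$ of $x_i$, which is possible since $k\ge2$. It is within distance $\Lambda+1$ of $u$, so it is not in $W_1$ and thus precedes $x_i$. It is unabsorbed when $x_i$ is absorbed. From then until we stop, $u$ always has a child among $x_{i+1},\ldots,x_\ell$, so it absorbs only vertices that come after $x_i$. Therefore $y_i$ is never absorbed, and it ends as an inner neighbor of $u$. A vertex equals $y_i$ for at most $\Delta$ indices $i$. Hence $u$ ends with at least $2K+1$ inner neighbors.

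All vertices involved are within distance $\Lambda+1$ of $u$, and these balls are disjoint for different $u\in U$. We may therefore do this for every $u\in U$. With $W'=W_1\cup U$, at least $(2K+1)|U|>K(q+|W'|)$ inner vertices have a neighbor in $W'$.
\end{proof}

For $s,m\ge1$, an \emph{$(s,m)$-fan} in $G$ is a family of disjoint connected sets $Q_1,\ldots,Q_{s-1}$, $B_1,\ldots,B_m$ such that every $Q_j$ is adjacent to every $B_i$, and all $B_i$ lie in one component of $G-\bigcup_jQ_j$. A fan in a minor of $G$ lifts to a fan in $G$. Every fan has the following property.
\begin{equation}\label{eq:fan}
\text{If $|Y|<s$, then all $B_i$ disjoint from $Y$ lie in one component of $G-Y$.}
\end{equation}
Indeed, either $Y$ misses some $Q_j$, or $Y\subseteq\bigcup_jQ_j$.

\begin{Pro}\label{pro:fan}
For all $s,m\ge1$ there is $C=C(s,m,t)$ with the following property. Let $G$ be a $K_t$-minor-free $s$-system with source set $W$, and let $Z$ be a set of more than $C|W|$ inner vertices. Then $G$ has an $(s,m)$-fan in which every $B_i$ meets $Z$.
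\end{Pro}

\begin{proof}
We prove the following statement for $a=s-1,s-2,\ldots,0$.
\begin{quote}
There is a positive integer $C_a$ such that, if $G$ has more than $C_a|W|$ inner vertices and each of them has at least $a$ neighbors in $W$, then $G$ has an $(s,m)$-fan in which every $B_i$ contains an inner vertex.
\end{quote}
By Lemma~\ref{lem:eliminate}, the case $a=0$ gives the proposition. Note that $W\ne\varnothing$, since the first inner vertex has its parents in $W$.

Let $a=s-1$, and put $C_a=m\gamma\rho(1+m\gamma)$. The first vertex of each component of $G-W$ has all $s$ parents in $W$. If there are more than $m\gamma|W|$ components, then Lemma~\ref{lem:traces} gives $m$ such vertices with the same parents. The resulting $K_{s,m}$ contains the required fan.

Otherwise, contracting the components $T$ of $G-W$ shows that
\[
\sum_T|N(T)|\le\rho(1+m\gamma)|W|.
\]
Some component $T$ therefore has more than $m\gamma|N(T)|$ vertices. By Lemma~\ref{lem:traces} applied to $N(T)$, some $m$ vertices of $T$ have $s-1$ common neighbors in $W$. Since $T$ is connected, they again give the required fan.

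Now let $a\le s-2$, and put $K=C_{a+1}$. Suppose that our operations produce an $s$-system with source set $W^*$ in which more than $K|W^*|$ inner vertices have at least $a+1$ neighbors in $W^*$. Then we apply Lemma~\ref{lem:eliminate} to these vertices and use the statement for $a+1$. No operation turns a source into an inner vertex, so the fan lifts as required. It remains to find such a system.

Let $Z'$ be the set of inner vertices with at least $a+1$ neighbors in $W$, and put $q=K|W|$. If $|Z'|>q$, take $G$ itself. Otherwise, every inner vertex outside $Z'$ has at least $k=s-a\ge2$ parents outside $W$. By retaining $k$ of them, we make $G-W$ a $k$-system with source set $Z'$.

Let $C'$ be given by Lemma~\ref{lem:grow} for $k$ and $K$, and put $C_a=K(C'+1)$. The $k$-system has more than $C'q$ inner vertices. Apply Lemma~\ref{lem:grow} to it, and let $W'$ be the resulting source set. Restore $W$, and give each inner vertex $a$ of its neighbors in $W$ as additional parents. This yields an $s$-system with source set $W^*=W\cup W'$ that is a minor of $G$. More than $K(q+|W'|)\ge K|W^*|$ of its inner vertices have $a$ neighbors in $W$ and a further neighbor in $W'$.
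\end{proof}

\subsection{Rooted complete minors}

For $X\subseteq V(G)$, let $G^X$ be the graph obtained from $G$ by making $X$ a clique. Put $m_0=s+1+2s(s+1)^{s-1}$. The next proof adapts to fans the contraction argument that Robertson and Seymour~\cite{RS} use for large complete minors.

\begin{Lem}\label{lem:root}
Let $s\ge1$, $m\ge m_0$, and $X\subseteq V(G)$ with $s\le|X|\le s+1$. Suppose that $G^X$ has an $(s,m)$-fan, and that
\begin{quote}
$(*)$\quad $G$ has no separation $(L,R)$ of order less than $s$ with $X\subseteq L$ and $B_i\cap L=\varnothing$ for some $i$.
\end{quote}
Then $G$ has a $K_s$-model rooted in $X$.
\end{Lem}

\begin{proof}
We use induction on $|V(G)|$. Suppose first that some set of the fan contains an edge $xy$ of $G$ whose ends are not both in $X$. Contracting $xy$ preserves the fan and the size of $X$. If $(*)$ still holds, the induction hypothesis finishes the proof.

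Otherwise, take a separation violating $(*)$ in $G/xy$ and undo the contraction. We obtain a separation $(L,R)$ of $G$ with $X\subseteq L$ and $B_i\cap L=\varnothing$ for some $i$. By $(*)$, the set $Y=L\cap R$ has exactly $s$ vertices and contains $x$ and $y$. By~\eqref{eq:fan} in $G^X/xy$, every $B_h$ meets $R$. Every $Q_j$ also meets $R$, since it is adjacent to $B_i$. Moreover $R\ne V(G)$, since otherwise $X\subseteq Y$, and hence $X=Y$ contains both $x$ and $y$.

The intersections of the sets of the fan with $R$ form an $(s,m)$-fan in $G[R]^Y$. Indeed, a path of $G^X$ with ends in $R$ can be shortened to a path of $G[R]^Y$ on a subset of its vertices. This preserves all connectivity requirements. If an edge joining $Q_j$ to $B_h$ is not in $G[R]$, then both sets meet $L$ and $R$, so both meet the clique $Y$.

Condition $(*)$ holds for $G[R]$ and $Y$. To see this, let $(L_1,R_1)$ violate it, with $B_h\cap R$ disjoint from $L_1$. Then $B_h$ misses $Y$, so $B_h\subseteq R\setminus L$. Thus $(L\cup L_1,R_1)$ violates $(*)$ in $G$.

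By induction, $G[R]$ has a $K_s$-model rooted in $Y$. By $(*)$ and Menger's theorem, $G[L]$ contains $s$ disjoint paths from $X$ to $Y$. Adding these paths to the branch sets gives a model rooted in $X$.

We may now assume that there is no such edge $xy$. Then each set of the fan is a subset of $X$ or a single vertex outside $X$. At least $2s(s+1)^{s-1}$ of the $B_i$ are single vertices outside $X$, and each of them has a neighbor in $G$ in every $Q_j$. Since $|Q_j|\le s+1$, some set $T$ of $2s$ of these vertices has a set $Q$ of $s-1$ common neighbors, one in each $Q_j$.

A set of fewer than $s$ vertices misses a vertex of $T$. Thus $(*)$ and Menger's theorem give $s$ disjoint paths from $X$ to $Q\cup T$, each meeting $Q\cup T$ only in its last vertex. The number of paths ending in $T$ exceeds the number of unused vertices of $Q$ by one. Extend all but one of these paths to distinct unused vertices of $Q$. Finally, add a different unused vertex of $T$ to each of the $s-1$ paths that now end in $Q$. The $s$ resulting sets are connected and pairwise adjacent.
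\end{proof}

We also use the bound on important separators due to Marx~\cite{Marx} and Chen, Liu and Lu~\cite{CLL}.

\begin{Lem}[{see \cite[Theorem~8.51]{Cygan}}]\label{lem:important}
Let $w,\tau$ be distinct vertices of $G$, and let $k\ge0$. Let $\mathcal Y$ be the family of subsets of $V(G)\setminus\{w,\tau\}$ of size at most $k$ that separate $w$ from $\tau$. There is $\mathcal F\subseteq\mathcal Y$ with $|\mathcal F|\le4^k$ such that, for every $Y\in\mathcal Y$, the component of $w$ in $G-Y$ is contained in the component of $w$ in $G-Y'$ for some $Y'\in\mathcal F$.
\end{Lem}

The following consequence is a form of the anti-isolation lemma; compare~\cite{PW}.

\begin{Lem}\label{lem:isolation}
Let $w\in V(G)$, $Z\subseteq V(G)$ and $k\ge0$. The connected sets $D$ with $w\in D$ and $|N(D)|+|D\cap Z|\le k$ together contain at most $k4^k$ vertices of $Z$.
\end{Lem}

\begin{proof}
Add a vertex $\tau$ and, for each $z\in Z$, a vertex $z'$ adjacent to $z$ and $\tau$. Apply Lemma~\ref{lem:important} to the new graph. Each set $D$ as above is the component of $w$ after deleting the at most $k$ vertices of $N_G(D)\cup\{z':z\in D\cap Z\}$. The corresponding $Y'\in\mathcal F$ must contain $z'$ for every $z\in D\cap Z$. The members of $\mathcal F$ contain at most $k4^k$ vertices in total.
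\end{proof}

For $s\ge1$, an \emph{$s$-staircase} is a graph $G$ consisting of a set $W$ of \emph{sources} and further vertices $u_1,v_1,\ldots,u_N,v_N$. Each $u_i$ is joined to $v_i$ and to exactly $s$ vertices of $W\cup\{v_1,\ldots,v_{i-1}\}$, and there are no other edges. We call $u_i$ \emph{bad} if $G-u_i$ has no $K_s$-model rooted in $N(u_i)$.

\begin{Pro}\label{pro:staircase}
For every $s\ge1$ there is $\lambda_s=\lambda_s(t)$ such that every $K_t$-minor-free $s$-staircase with source set $W$ has at most $\lambda_s|W|$ bad vertices.
\end{Pro}

\begin{proof}
Throughout the proof, $G$ is a $K_t$-minor-free $s$-staircase with source set $W$.

\begin{Cla}\label{cla:source}
If a set $D$ contains some $u_i$ and $|N(D)|<s$, then $D$ contains a source.
\end{Cla}

\begin{proof}
Choose the least $i$ with $u_i\in D$. Partition $V(G)$ into the single sources and the pairs $\{u_j,v_j\}$. The $s$ neighbors of $u_i$ other than $v_i$ lie in different parts. One of these parts misses $N(D)$, so it is contained in $D$. By the choice of $i$, it is a source.
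\end{proof}

\begin{Cla}\label{cla:cut}
Let $m\ge m_0$, and let $Z$ be a set of more than $C(s,m,t)|W|$ bad vertices. Then there are distinct $z_1,\ldots,z_m\in Z$ and connected sets $D_j\ni z_j$ such that $|N(D_j)|<s$ and $D_j\cup N(D_j)$ contains fewer than $s$ of $z_1,\ldots,z_m$.
\end{Cla}

\begin{proof}
Contracting all edges $u_iv_i$ gives an $s$-system. By Proposition~\ref{pro:fan}, $G$ has an $(s,m)$-fan in which each $B_j$ contains a pair $\{u_i,v_i\}$ with $u_i\in Z$. Write $z_j$ and $z_j^*$ for these vertices $u_i$ and $v_i$.

Fix $j$ and put $X=N(z_j)$, so that $|X|=s+1$. The graph $(G-z_j)^X$ contains $G/z_jz_j^*$. It therefore has the same fan, with $z_j$ removed from $B_j$. Since $z_j$ is bad, Lemma~\ref{lem:root} gives a separation $(L,R)$ of $G-z_j$ of order less than $s$ with $X\subseteq L$ and $B_h\cap L=\varnothing$ for some $h$. Here $h\ne j$, since $z_j^*\in X$.

Let $D_j$ be the component of $G-(L\cap R)$ containing $z_j$. Then $N(D_j)\subseteq L\cap R$, and $B_h$ misses $D_j\cup N(D_j)$. By~\eqref{eq:fan}, every $B_i$ that misses $N(D_j)$ also misses $D_j$. Fewer than $s$ of the $B_i$ meet $N(D_j)$.
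\end{proof}

Let $f(b)$ be the supremum of the number of bad vertices over all $K_t$-minor-free $s$-staircases with at most $b$ sources. Then $f$ is nondecreasing and $f(0)=0$.

\begin{Cla}\label{cla:finite}
For every $b$, the number $f(b)$ is finite.
\end{Cla}

\begin{proof}
Choose $m\ge m_0$ with $m>2s4^{2s}b$. Suppose that $|W|\le b$ and that $G$ has more than $C(s,m,t)b$ bad vertices. Take $z_j$ and $D_j$ from Claim~\ref{cla:cut}. Each $D_j$ contains a source by Claim~\ref{cla:source}. Apply Lemma~\ref{lem:isolation} to each source, with $Z=\{z_1,\ldots,z_m\}$ and $k=2s$. This gives $m\le2s4^{2s}b$, a contradiction.
\end{proof}

\begin{Cla}\label{cla:restrict}
Let $(L,R)$ be a separation of $G$ of order less than $s$, and let $b_L=|W\setminus R|$. Then $L\setminus R$ contains at most $f(b_L+s)$ bad vertices.
\end{Cla}

\begin{proof}
Keep the pairs $u_i,v_i$ with $u_i\in L\setminus R$. As sources, take $W\cap L$ and all other vertices $v_j\in L$. This gives an $s$-staircase that is a subgraph of $G$. Each of its sources lies in $W\setminus R$, lies in $L\cap R$, or is a vertex $v_j$ with $u_j\in L\cap R$. Hence it has at most $b_L+|L\cap R|$ sources. Every retained $u_i$ keeps its neighborhood, so bad vertices remain bad.
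\end{proof}

Put
\[
r=f(3s),\quad k=r+s,\quad m=\max\{m_0,k\},\quad
\lambda_s=(3s+1)\bigl(k4^k+C(s,m,t)\bigr).
\]
We show by induction on $b$ that $f(b)\le\lambda_s(b-3s)$ for all $b>3s$. This proves the proposition, since it also gives $f(b)\le f(3s+1)\le\lambda_s$ for $1\le b\le3s$.

Let $|W|\le b$. Suppose first that some separation $(L,R)$ of order less than $s$ has $b_L=|W\setminus R|>2s$ and $b_R=|W\setminus L|>2s$. Both $b_L+s$ and $b_R+s$ lie strictly between $3s$ and $b$. By Claim~\ref{cla:restrict} and induction, the number of bad vertices is at most
\[
\lambda_s(b_L-2s)+\lambda_s(b_R-2s)+s\le\lambda_s(b-3s).
\]

Now suppose that there is no such separation. By Claim~\ref{cla:restrict}, for every separation $(L,R)$ of order less than $s$, one of $L\setminus R$ and $R\setminus L$ contains at most $r$ bad vertices.

Call a connected set $D$ \emph{small} if $|N(D)|<s$ and $D$ contains a source and at most $r$ bad vertices. By Lemma~\ref{lem:isolation}, at most $k4^kb$ bad vertices lie in small sets. Let $Z$ be the set of all other bad vertices.

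If $|Z|>C(s,m,t)b$, take $z_1\in Z$ and $D_1$ from Claim~\ref{cla:cut}. More than $m-s\ge r$ bad vertices lie outside $D_1\cup N(D_1)$. The separation $(D_1\cup N(D_1),V(G)\setminus D_1)$ then shows that $D_1$ contains at most $r$ bad vertices. By Claim~\ref{cla:source}, $D_1$ is small, contrary to $z_1\in Z$.

Hence $G$ has at most $(k4^k+C(s,m,t))b$ bad vertices. Since $b\le(3s+1)(b-3s)$, this is at most $\lambda_s(b-3s)$.
\end{proof}

\subsection{An order bound for $K_t$-minor-free graphs}

\begin{Pro}\label{pro:order}
For every $t\ge2$ there is $\kappa_t$ with the following property. Let $G$ be $K_t$-minor-free and let $W\subseteq V(G)$. If $G-W$ has a unique maximum matching and every vertex outside $W$ has degree at least $t$ in $G$, then $|V(G)|\le\kappa_t|W|$.
\end{Pro}

\begin{proof}
Let $M$ be the unique maximum matching of $G-W$. A vertex of $G-W$ missed by $M$ is isolated in $G-W$, since otherwise we could enlarge $M$ or exchange one of its edges. Such a vertex therefore has $t$ neighbors in $W$. Since $K_{t,t}$ has a $K_t$ minor, Lemma~\ref{lem:traces} shows that there are at most $t\gamma|W|$ such vertices. Add them to $W$. We may thus assume that $M$ is a perfect matching of $G-W$.

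Let $\mu$ be an integer with $\mu\ge\prod_{s=1}^{t-1}(1+\lambda_s)$, and put $\Lambda=2^{4\mu+1}$. We delete the vertices of $G-W$ in steps. At each step, choose a component of the remaining graph and, by Lemma~\ref{lem:kotzig}, a bridge $uv\in M$ of it. Let $A\ni u$ and $B\ni v$ be the two sides, with $|A|\le|B|$.
\begin{itemize}
\item If $|A|\le\Lambda$, delete $A\cup\{v\}$. This is a \emph{short step}.
\item If $|A|>\Lambda$, delete $u$ and $v$. This is a \emph{long step}.
\end{itemize}
Each deleted set is a union of edges of $M$, so the remaining graph always has a unique perfect matching. Suppose that there are $N$ short steps and $h$ long steps. Then
\begin{equation}\label{eq:count}
|V(G)\setminus W|\le(\Lambda+1)N+2h.
\end{equation}

\begin{Cla}\label{cla:steps}
$N\ge4\mu h$.
\end{Cla}

\begin{proof}
Each long step gives two sets $A\setminus\{u\}$ and $B\setminus\{v\}$ of size at least $\Lambda$. Each of them is a union of components of the graph remaining after that step. Any two of these $2h$ sets are disjoint or nested, and a set that properly contains one set from a step contains both. Hence, in the forest given by inclusion, every nonminimal set has at least two children. It follows that at least $h$ of the sets are minimal.

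The minimal sets are disjoint, and every later step inside a minimal set is short. If $x$ vertices of such a set remain, a short step deletes at most $x/2+1$ of them, so $x+2$ decreases by a factor of at most two. Deleting the whole set therefore takes at least $\log_2((\Lambda+2)/2)\ge4\mu$ short steps.
\end{proof}

Let $W_1$ be the set of the $2h$ vertices deleted in long steps. Let $A_i,u_i,v_i$ belong to the $i$th short step. At that step, $v_i$ is the only remaining vertex outside $A_i$ that is adjacent to $A_i$. Hence no two of the sets $A_i$ are adjacent, and
\[
N_G(A_i)\subseteq W\cup W_1\cup\{v_1,\ldots,v_i\}.
\]
Put $s_i=\min\{t-1,|N_G(A_i)|-1\}$. The edge $u_iv_i$ is the only edge between $A_i$ and $v_i$, and $G[A_i\setminus\{u_i\}]$ has a unique perfect matching. By Lemma~\ref{lem:side},
\begin{equation}\label{eq:noroot}
\text{$G-A_i$ has no $K_{s_i}$-model rooted in $N_G(A_i)$.}
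\end{equation}
In particular, $s_i\ge1$, since the empty family is a $K_0$-model. Let $n_s$ be the number of indices $i$ with $s_i=s$.

Fix $1\le s\le t-1$. We form an $s$-staircase as a minor of $G$. Its sources are the vertices of $W\cup W_1\cup\{v_i:s_i<s\}$. Delete the sets $A_i$ with $s_i<s$. Contract every other $A_i$ to $u_i$, keep $u_iv_i$ and $s$ other edges at $u_i$, and delete all remaining edges.

If $s_i=s$, then $u_i$ is bad by~\eqref{eq:noroot}. Proposition~\ref{pro:staircase} gives
\[
n_s\le\lambda_s\bigl(|W|+2h+n_1+\cdots+n_{s-1}\bigr).
\]
Applying this for $s=1,\ldots,t-1$ in turn, we obtain $N\le\mu(|W|+2h)$. By Claim~\ref{cla:steps}, $N\le\mu|W|+N/2$. Thus $h\le N\le2\mu|W|$, and~\eqref{eq:count} completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollaries~\ref{cor:cycles} and~\ref{cor:genus}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
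Take $W$ from Lemma~\ref{lem:halving}. By Proposition~\ref{pro:order},
\[
|V(G)|\le\kappa_t|W|\le2\kappa_t\log_2\Psi(G).
\]
The theorem holds with $c_t=1/(2\kappa_t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Put $n=|V(G)|$. We use a standard consequence of the separator theorem of Alon, Seymour and Thomas~\cite{AST}; see~\cite[Section~3]{DN}. There is $\ell=\ell(t)$ such that deleting at most $n/(4\kappa_t)$ vertices of $G$ leaves components of order at most $\ell$. Let $X$ consist of these vertices and their partners in $M$, so that $|X|\le n/(2\kappa_t)$.

Let $W$ be the union of $X$ and all components of $G-X$ that contain an $M$-alternating cycle. Then $M$ restricts to a perfect matching of $G-W$ with no alternating cycle, so this matching is unique. By Proposition~\ref{pro:order}, $|W|\ge n/\kappa_t$. Hence at least $n/(2\kappa_t\ell)$ components of $G-X$ contain an $M$-alternating cycle.
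\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Put $n=|V(G)|$. The implied constants below depend only on $g$. Extend an embedding of $G$ to a triangulation of the surface with $O(n)$ triangles. If the genus is positive, this triangulation has a nonseparating cycle of length $O(\sqrt n)$~\cite[Corollary~3.2]{CHM}. Cut along the cycle and close each of the two holes with a cone. This lowers the genus by one, and we repeat until it is zero.

We obtain a set $S\subseteq V(G)$ of size $O(\sqrt n)$ and a planar graph $G'$ formed from $G$ by replacing each vertex of $S$ with at most $2^g$ copies. The graph $G-S$ and the degrees of its vertices are unchanged.

Take $W$ from Lemma~\ref{lem:halving}. Add to $W$ the vertices of $S$ and their partners, if any, in the unique maximum matching of $G-W$. The remaining graph still has a unique maximum matching. Replace the vertices of $S$ in $W$ by all their copies, and apply Proposition~\ref{pro:order} to $G'$ with $t=5$. This gives $n\le2\kappa_5\log_2\Psi(G)+O(\sqrt n)$, and the result follows for large $n$.
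\end{proof}

\begin{thebibliography}{99}
\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, J. Amer. Math. Soc. 3 (1990), 801--808.
\bibitem{BM} J. A. Bondy and U. S. R. Murty, Graph Theory, Springer, 2008.
\bibitem{CLL} J. Chen, Y. Liu and S. Lu, An improved parameterized algorithm for the minimum node multiway cut problem, Algorithmica 55 (2009), 1--13.
\bibitem{CS} M. Chudnovsky and P. Seymour, Perfect matchings in planar cubic graphs, Combinatorica 32 (2012), 403--424.
\bibitem{CHM} \'E. Colin de Verdi\`ere, A. Hubard and A. de Mesmay, Discrete systolic inequalities and decompositions of triangulated surfaces, Discrete Comput. Geom. 53 (2015), 587--620; arXiv:1408.4036.
\bibitem{Cygan} M. Cygan et al., Parameterized Algorithms, Springer, 2015.
\bibitem{Dai} X. Dai, Perfect matchings in planar 3-connected graphs: girth five and minimum degree five, arXiv:2610.16648.
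\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norin, Islands in minor-closed classes. I. Bounded treewidth and separators, arXiv:1710.02727.
\bibitem{EKKKN} L. Esperet, F. Kardo\v{s}, A. D. King, D. Kr\'al' and S. Norine, Exponentially many perfect matchings in cubic graphs, Adv. Math. 227 (2011), 1646--1664.
\bibitem{Gajarsky} J. Gajarsk\'y et al., Kernelization using structural parameters on sparse graph classes, J. Comput. System Sci. 84 (2017), 219--242.
\bibitem{GJVZ} J. Goedgebeur, J. Jooken, T. Van den Eede and C. T. Zamfirescu, On the number of perfect matchings in planar graphs, arXiv:2606.22253.
\bibitem{Huck} A. Huck, Independent branchings in acyclic digraphs, Discrete Math. 199 (1999), 245--249.
\bibitem{Kostochka} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, Combinatorica 4 (1984), 307--316.
\bibitem{Kotzig} A. Kotzig, On the theory of finite graphs with a linear factor II, Mat.-Fyz. \v{C}asopis Slovensk. Akad. Vied 9 (1959), 136--159.
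\bibitem{LP} L. Lov\'asz and M. D. Plummer, Matching Theory, North-Holland, 1986.
\bibitem{Mader} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, Math. Ann. 174 (1967), 265--268.
\bibitem{Marx} D. Marx, Parameterized graph separation problems, Theoret. Comput. Sci. 351 (2006), 394--406.
\bibitem{PW} M. Pilipczuk and M. Wahlstr\"om, Directed multicut is W[1]-hard, even for four terminal pairs, ACM Trans. Comput. Theory 10 (2018), Article 13.
\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, J. Combin. Theory Ser. B 63 (1995), 65--110.
\bibitem{Thomason} A. Thomason, An extremal function for contractions of graphs, Math. Proc. Cambridge Philos. Soc. 95 (1984), 261--265.
\bibitem{Zaks} J. Zaks, On the 1-factors of $n$-connected graphs, J. Combin. Theory Ser. B 11 (1971), 169--180.
\end{thebibliography}

\end{document}
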